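\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title{Few-distance sets and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S\subset{\bf R}^n$ have $s$ squared distances $\delta_1,\ldots,\delta_s$. For $s=2$ the Larman--Rogers--Seidel theorem gives a linear relation between the $\delta_i$ with small integer coefficients. Nozaki extended it to sets with order $n^{s-1}$ points.

Using the geometry of numbers we prove such a theorem at every order of magnitude of $|S|$. If $|S|\ge Cn^K\log 2n$, then there are integers $k_i=O(\sqrt{n^K\log 2n})$ with $\sum k_i=1$ and $\sum k_i\delta_i^l=0$ for $1\le l\le K$. Both exponents are best possible. We also show that every maximal $s$-distance set in dimension $n\ge4s^2$ is similar to a subset of an integral lattice, and that for fixed $s$ its squared distances are proportional to integers of size at most $n^{(s-1)/2+o(1)}$. For even $s$, the largest $s$-distance sets with pairwise incommensurable squared distances have order $n^{s/2}$ points.
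\end{abstract}

\section{Introduction}

A finite set $S$ in ${\bf R}^n$ is an {\it $s$-distance set} if exactly $s$ distances occur between its distinct points. We denote their squares by $\delta_1,\ldots,\delta_s$, and put $\delta_0=0$. The set is {\it maximal} if no $s$-distance set in ${\bf R}^n$ has more points. Two positive numbers are {\it commensurable} if their ratio is rational.

Bannai, Bannai, and Stanton \cite{BBS} and Blokhuis \cite{Blo} proved that $|S|\le\binom{n+s}{s}$. Let $J_{n,s}$ consist of the $(0,1)$-vectors of length $n+1$ with $s$ ones. For $n\ge 2s-1$ this is a spherical $s$-distance set in a hyperplane, so a maximal set has at least $\binom{n+1}{s}$ points.

Large two-distance sets obey an arithmetic restriction. Larman, Rogers, and Seidel \cite{LRS} showed that if $s=2$ and $|S|>2n+3$, then $\delta_1/\delta_2=(k-1)/k$ for an integer $k=O(\sqrt n)$. This is a basic step in the work of Musin \cite{Mus} and of Glazyrin and Yu \cite{GY}, which determines the maximal size of spherical two-distance sets in almost all dimensions.

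Let us call an integer vector $(k_0,\ldots,k_s)$ a {\it relation of order $K$} if
$$
k_0+k_1+\ldots+k_s=0,\qquad \sum_{i=1}^s k_i\delta_i^{\,l}=0\quad (1\le l\le K).
$$
A relation is {\it primitive} if $k_0=-1$. So the theorem of \cite{LRS} provides a small primitive relation of order $1$. Nozaki \cite{Noz} proved that if $|S|\ge2\binom{n+s-1}{s-1}+2\binom{n+s-2}{s-2}$, then the numbers $k_i=\prod_{j\ne0,i}\delta_j/(\delta_j-\delta_i)$ are integers of size $O(n^{(s-1)/2})$; see also \cite{YY}. They form a primitive relation of order $s-1$. Below this threshold a relation need not be unique, and the eigenvalue argument of \cite{LRS,Noz} does not apply. Bukh \cite{Buk} found a primitive relation of order $1$ among the entries of any matrix with few values and small rank. His method also gives relations of higher order, but it does not bound their coefficients.

For $s\ge3$ Nozaki's integers express the ratios $\delta_i/\delta_j$ only as algebraic numbers. Rationality is known for tight spherical designs \cite{BD}, for spherical designs of strength at least $2s-2$ with few exceptions \cite{BNS}, and for large antipodal sets \cite{Noz}.

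Put
$$
D=s+1,\qquad m_K=\binom{n+K+1}{K},\qquad R_K=\lceil 4Dm_K\log_2(Dm_K)\rceil .
$$
In this paper we prove, for all $n$, $s$ and $K\ge1$, that if $|S|\ge R_K$, then $S$ has a primitive relation of order $K$ with
$$
|k_i|\le 8D^6\sqrt{R_K}\,.
$$
For bounded $s$ the threshold and the bound are both sharp up to logarithmic factors (Section 4).

Erd\H os \cite{Erd} asked whether planar sets with the fewest distances have a lattice structure. In Section 5 we answer the analogous question in high dimensions. For $n\ge4s^2$ every maximal $s$-distance set is similar to a subset of an integral lattice. If $s=o(n)$, then all but $o(s)$ of its squared distances are pairwise commensurable. For fixed even $s$ we also show that the largest sets with at most $s$ distances and no $t+1$ pairwise commensurable squared distances have order
$$
n^{\max\{t,\;s/2\}}
$$
points. The proofs combine the polynomial method (Section 2) with the construction of a rational space of low-rank matrices that has small height (Section 3).

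\section{Polynomials and ranks}

For $c=(c_0,\ldots,c_s)\in{\bf C}^D$ let $M(c)$ be the matrix with rows and columns indexed by $S$ whose $(x,y)$ entry is $c_i$ when $|x-y|^2=\delta_i$. We write
$$
{\bf 1}=(1,\ldots,1),\qquad e_0=(1,0,\ldots,0),\qquad \delta=(\delta_0,\ldots,\delta_s),
$$
and multiply vectors coordinatewise. Note that $M(e_0)$ is the identity matrix.

For a subspace $T\subset{\bf C}^D$ let $E(T)$ be the span of all columns of all matrices $M(c)$, $c\in T$, and let $r(T)=\dim E(T)$. A real subspace is identified with its complexification. A subspace is {\it rational} if it is spanned by integer vectors.

We have $E(T+T')=E(T)+E(T')$ and $E(T\cap T')\subset E(T)\cap E(T')$. Hence
$$
r(T+T')+r(T\cap T')\le r(T)+r(T'). \eqno (1)
$$
A column of $M(cc')$ is a product of columns of $M(c)$ and $M(c')$. So the span $TT'$ of all products satisfies $r(TT')\le r(T)\,r(T')$. Also, $r(\sigma T)=r(T)$ for every automorphism $\sigma$ of the field ${\bf C}$. Recall that only the rational numbers are fixed by all such $\sigma$.

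Let $U_K$ be the span of ${\bf 1},\delta,\ldots,\delta^K$. A column of $M(\delta^l)$ is a polynomial of degree at most $l$ in the $n+1$ functions $x_1,\ldots,x_n,|x|^2$. Therefore,
$$
r(U_K)\le m_K .
$$
The relations of order $K$ are the integer vectors orthogonal to $U_K$.

\begin{theorem} Let $T\supset U_1$ be a subspace of ${\bf C}^D$, and let $r=r(T)$.

{\rm (a)} If $j\ge0$ and $|S|>r\,m_j$, then $\dim T\le s-j$.

{\rm (b)} If $K\ge s/2$ and $|S|>\binom{r+K-1}{K}$, then there is a set $I\subset\{1,\ldots,s\}$ of size $K+1$ such that, for every $c\in T$, the vector $(c_i-c_0)_{i\in I}$ is a multiple of $(\delta_i)_{i\in I}$.
\end{theorem}

\begin{proof} (a) Let $T_l=TU_l$. Since $r(T_j)<|S|$, we have $T_j\ne{\bf C}^D$. Suppose $T_{l+1}=T_l$ for some $l<j$. Then $T_l$ contains ${\bf 1}$ and is closed under multiplication by $\delta$. The $\delta_i$ are distinct, so $T_l={\bf C}^D$, which is impossible. Thus $\dim T+j\le\dim T_j\le s$.

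(b) We use the pairing argument familiar from Cayley--Bacharach theorems \cite{EGH}. For $1\le i\le s$ consider the functional $p_i(c)=c_i-c_0$ on $T$. It is nonzero, since $p_i(\delta)=\delta_i$. If $K+1$ of the $p_i$ are proportional, then their indices form the required set $I$.

Otherwise, list the $p_i$ so that proportional ones are consecutive, and put the $a$-th and the $(a+K)$-th in one group. Since $s\le 2K$, we get at most $K$ groups, and each group is linearly independent. For each group choose $c\in T$ with $p_i(c)=1$ on this group. The vector $(1+c_0){\bf 1}-c\in T$ has zeroth coordinate $1$ and vanishes at the indices of the group. The product of these vectors is $e_0$. As ${\bf 1}\in T$, every column of the identity matrix is a product of $K$ elements of $E(T)$. This gives $|S|\le\binom{r+K-1}{K}$, a contradiction.
\end{proof}

\section{Geometry of numbers for few-distance sets}

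Our aim is to enlarge $U_K$ to a space that is cut out by equations with small integer coefficients and still has small $r$. The first step gives no control of the coefficients. Bukh \cite{Buk} also passes to a rational space by taking conjugates. We choose the space as in the Harder--Narasimhan filtration.

\begin{theorem} Let $r(U)\le m$. Then there is a rational subspace $V\supset U$ such that for every subspace $V'$
$$
r(V')-r(V)\ge m\,(\dim V'-\dim V). \eqno (2)
$$
In particular, $r(V)\le m\dim V$.
\end{theorem}

\begin{proof} Let $f(T)=r(T)-m\dim T$. By (1), the sum of two subspaces that minimize $f$ also minimizes $f$. So there is a unique largest minimizer $V$, and it satisfies (2). Every automorphism of ${\bf C}$ preserves $V$, and hence fixes its reduced row echelon basis. Thus $V$ is rational. If $U\not\subset V$, then $f(V+U)\le f(V)+r(U)-m\le f(V)$, contrary to the choice of $V$. For the last assertion take $V'=0$.
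\end{proof}

Fix a positive integer $R$. We use the following pair of dual norms on ${\bf R}^D$:
$$
\|c\|^2=c_0^2+R\sum_{i=1}^s c_i^2,\qquad \|k\|_*^2=k_0^2+\frac1R\sum_{i=1}^s k_i^2 .
$$
Distances, projections and determinants of lattices refer to the first norm. The next theorem is an elementary slope inequality, in the sense of \cite{Bos}.

\begin{theorem} Let $c^{(1)},\ldots,c^{(h)}\in{\bf Z}^D$ be linearly independent, and let $V_i$ be the span of the first $i$ of them. Suppose the distance from $c^{(i)}$ to $V_{i-1}$ is at most $\lambda_i$. Put $r_i=\min\{r(V_i),R\}$. Then
$$
\sum_{i=1}^h (r_i-r_{i-1})\log\lambda_i\ge0 .
$$
\end{theorem}

\begin{proof} For $i=1,\ldots,h$ choose $r_i-r_{i-1}$ columns of $M(c^{(i)})$ so that all $r_h$ chosen columns are linearly independent. Then choose $r_h$ rows on which they have a nonzero determinant $\Delta$. Since $\Delta$ is an integer, $|\Delta|\ge1$.

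If some column is chosen at step $i$, then $r_{i-1}<R$, so the earlier columns span $E(V_{i-1})$. Hence $\Delta$ does not change if we replace each $c^{(i)}$ by its component $c$ orthogonal to $V_{i-1}$. A column of $M(c)$ contains only one diagonal entry. Thus its restriction to at most $R$ rows has Euclidean length at most $\|c\|\le\lambda_i$. Hadamard's inequality gives $1\le\prod\lambda_i^{\,r_i-r_{i-1}}$.
\end{proof}

We need three standard facts about a Euclidean lattice $\Gamma$ of rank $q$ with successive minima $\mu_1\le\ldots\le\mu_q$.

\medskip

\noindent (i) $\mu_1\cdots\mu_q\le q^{q/2}\det\Gamma$ (Minkowski; see \cite{Cas}).

\noindent (ii) $\Gamma$ has a basis of vectors of length at most $q\mu_q$ \cite{Cas}.

\noindent (iii) All successive minima of the dual lattice are at most $q/\mu_1$ \cite{Ban}.

\begin{theorem} Let $r(U)\le m$, where $m\ge1$. Suppose $\Lambda\ge2$ and
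$$
R>mD\left(2+\frac{\log(D^3R)}{2\log\Lambda}\right). \eqno (3)
$$
Then there is a rational subspace $W\supset U$ with $r(W)<R$ such that the lattice
$$
L=\Big\{k\in{\bf Z}^D:\ \sum_{i=0}^s k_iw_i=0\ \mbox{ for all } w\in W\Big\}
$$
has a basis of vectors with $\|k\|_*\le\Lambda D^3$.
\end{theorem}

\begin{proof} For a rational subspace $T$ let $\Gamma(T)$ be the projection of ${\bf Z}^D$ to the orthogonal complement of $T$. Start with the space $T=V$ from Theorem 2. As long as $\Gamma(T)$ has a nonzero vector shorter than $1/(\Lambda D)$, add an integer preimage of this vector to $T$. Let $W$ be the final space.

All nonzero vectors of $\Gamma(W)$ have length at least $1/(\Lambda D)$. The lattice $L$ with the norm $\|\cdot\|_*$ is dual to $\Gamma(W)$. So (iii) and (ii) give the required basis. It remains to prove that $r(W)<R$.

Let $p=\dim V$ and $p+t=\dim W$. Let $\mu_1\le\ldots\le\mu_p$ be the successive minima of $V\cap{\bf Z}^D$. Note that $\mu_1\ge1$. Let $\Gamma'$ be the projection of $W\cap{\bf Z}^D$ to the orthogonal complement of $V$, and let $\nu_1\le\ldots\le\nu_t$ be its successive minima.

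By construction, $\Gamma'$ contains $t$ independent vectors whose Gram--Schmidt components are shorter than $1/(\Lambda D)$. Subtracting integer multiples of earlier vectors, we can make all Gram--Schmidt coefficients at most $1/2$ in absolute value. Hence $\nu_t\le1/\Lambda$.

The determinants of $V\cap{\bf Z}^D$, $\Gamma'$ and $\Gamma(W)$ have product $R^{s/2}$. Applying (i) to these three lattices, we obtain
$$
\mu_1\cdots\mu_p\,\nu_1\cdots\nu_t\le D^{D/2}R^{s/2}(\Lambda D)^{D-p-t}\le\big(\Lambda\sqrt{D^3R}\,\big)^D. \eqno (4)
$$

Take independent vectors $c^{(1)},\ldots,c^{(p)}\in V\cap{\bf Z}^D$ of lengths $\mu_i$, and vectors $c^{(p+1)},\ldots,c^{(p+t)}\in W\cap{\bf Z}^D$ with independent projections of lengths $\nu_j$. Define $V_i$ and $r_i$ as in Theorem 3, and put $a_i=r_i-r_{i-1}-m$. Then Theorem 3 and (4) yield
$$
0\le mD\log\big(\Lambda\sqrt{D^3R}\,\big)+\sum_{i=1}^p a_i\log\mu_i-\sum_{j=1}^t a_{p+j}\log\frac1{\nu_j}\,. \eqno (5)
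$$

Suppose $r(W)\ge R$. Since $r(V)\le mp\le mD<R$, we have $t\ge1$. For $0\le l<p$, inequality (2) with $V'=V_l$ gives
$$
a_{l+1}+\ldots+a_p=r(V)-r(V_l)-m(p-l)\le0 .
$$
The numbers $\log\mu_i$ are nonnegative and nondecreasing. So, by partial summation, the first sum in (5) is at most $0$.

Next, for $1\le j\le t$ we have
$$
a_{p+1}+\ldots+a_{p+j}=r_{p+j}-r(V)-mj\ge0 .
$$
Indeed, this follows from (2) if $r_{p+j}=r(V_{p+j})$, and from $R>mD$ if $r_{p+j}=R$. For $j=t$ this partial sum is at least $R-mD$. The numbers $\log(1/\nu_j)$ are nonincreasing and at least $\log\Lambda$. Hence the second sum in (5) is at least $(R-mD)\log\Lambda$. Thus
$$
(R-mD)\log\Lambda\le mD\log\big(\Lambda\sqrt{D^3R}\,\big),
$$
which contradicts (3).
\end{proof}

\section{Integer relations between distances}

Now we apply Theorem 4 to $U_K$.

\begin{theorem} Let $S$ be an $s$-distance set in ${\bf R}^n$, and let $K\ge1$.

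{\rm (a)} If $|S|\ge R_K$, then $S$ has a primitive relation of order $K$ with
$$
|k_i|\le8D^6\sqrt{R_K}\,,\qquad i=1,\ldots,s.
$$

{\rm (b)} If $|S|\ge R_K\,m_j$, then $S$ has $j+1$ linearly independent relations of order $K$, each with $k_1^2+\ldots+k_s^2\le 4D^6R_K$.
\end{theorem}

\begin{proof} Take $m=m_K$, $\Lambda=2$, $R=R_K$, and put $x=mD$. Then $x\ge6$, $D\le x/3$ and $R\le3x^2$, so $D^3R\le x^5$. The right side of (3) is at most
$$
x\left(2+\tfrac52\log_2x\right)<4x\log_2x\le R.
$$
So Theorem 4 gives $W\supset U_K$ and $L$. All vectors of $L$ are relations of order $K$, and $L$ has a basis with $\|k\|_*\le B:=2D^3$.

Under the assumption of (b), Theorem 1(a) gives $\dim W\le s-j$. Hence $L$ has rank at least $j+1$, and (b) follows.

To prove (a), suppose that a prime $p$ divides $k_0$ for every $k\in L$. Then $e_0/p$ has an integer product with every vector of $L$. By duality, $e_0/p\in{\bf Z}^D+W$. So $W$ contains an integer vector $w\equiv e_0\pmod p$. The matrix $M(w)$ is congruent to the identity matrix modulo $p$, and therefore has rank $|S|\ge R$. This contradicts $r(W)<R$.

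Thus the zeroth coordinates $\beta_1,\ldots,\beta_q$ of the basis vectors of $L$ have greatest common divisor $1$. We have $|\beta_l|\le B$, and we may assume $\beta_1\ne0$. The residues $\pm\beta_2,\ldots,\pm\beta_q$ generate ${\bf Z}/\beta_1{\bf Z}$, so every residue is a sum of fewer than $|\beta_1|$ of them. Hence $-1=\sum z_l\beta_l$ with integers $z_l$ such that
$$
\sum_{l\ge2}|z_l|\le|\beta_1|-1,\qquad |z_1|\le\frac{1+(|\beta_1|-1)B}{|\beta_1|}\le B .
$$
The same combination of the basis vectors is a primitive relation with $\|k\|_*\le2B^2=8D^6$.
\end{proof}

\begin{remark} Both exponents in Theorem 5(a) are sharp for every $K$. The set $J_{n,K}$ has $\binom{n+1}{K}$ points and only $K$ distances, so it has no nonzero relation of order $K$.

For the coefficients we use the classical codes of quadratic forms \cite[Ch.~15]{MS}. Let $n=2^h>4^K$. To each $(a_0,\ldots,a_K)\in{\bf F}_n^{K+1}$ assign the unit vector with coordinates
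$$
n^{-1/2}(-1)^{{\rm Tr}\,(a_0u+a_1u^{2+1}+\ldots+a_Ku^{2^K+1})},\qquad u\in{\bf F}_n .
$$
If two tuples differ only in $a_0$, then the vectors are orthogonal. Otherwise their difference defines a quadratic form whose bilinear form has a radical of dimension $\rho\le2K$, because the radical consists of the roots of a nonzero polynomial of degree at most $4^K$. The inner product is then $0$ or $\pm2^{\rho/2}/\sqrt n$, where $\rho\equiv h\pmod 2$.

So we get $n^{K+1}$ points with at most $2K+3$ distances, and $|1-\delta_i/2|\le2^K/\sqrt n$ for $i\ge1$. A primitive relation of order $K$ satisfies $\sum_{i\ge1}k_i(1-\delta_i/2)^K=1$. Therefore,
$$
|k_1|+\ldots+|k_s|\ge2^{-K^2}n^{K/2}.
$$
\end{remark}

\section{Maximal $s$-distance sets}

In this section we pass from relations to the distances themselves. For an automorphism $\sigma$ of ${\bf C}$ let $T_\sigma=U_1+\sigma U_1$. This is the span of ${\bf 1},\delta,\sigma\delta$. Both summands contain ${\bf 1}$, so (1) gives
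$$
r(T_\sigma)\le2n+3 .
$$

\begin{theorem} Let $S$ be an $s$-distance set in ${\bf R}^n$, where $s\ge2$.

{\rm (a)} If $|S|>(2n+3)\binom{n+s-1}{s-2}$, then all $\delta_i$ are pairwise commensurable.

{\rm (b)} If $|S|\ge R_1\binom{n+s-1}{s-2}$, then $\delta_1,\ldots,\delta_s$ are proportional to positive integers not exceeding $(4D^6R_1)^{(s-1)/2}$.
\end{theorem}

\begin{proof} (a) Theorem 1(a) with $j=s-2$ gives $\dim T_\sigma\le2$. Since $\delta_0=0$, the vector $\sigma\delta$ is a multiple of $\delta$. Thus every $\sigma$ fixes all ratios $\delta_i/\delta_j$.

(b) By Theorem 5(b) there are $s-1$ independent relations of order $1$. They remain independent if we delete $k_0$, and then they are orthogonal to $(\delta_1,\ldots,\delta_s)$. So the $\delta_i$ are proportional to the absolute values of the maximal minors of this $(s-1)\times s$ matrix. Hadamard's inequality gives the bound.
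\end{proof}

For $s=2$ the threshold in (a) is that of Larman, Rogers, and Seidel. The next theorem applies to maximal $s$-distance sets in ${\bf R}^n$, and also to those that are maximal among spherical sets.

\begin{theorem} Let $S$ be an $s$-distance set in ${\bf R}^n$ with $2\le s\le n$ and $|S|\ge\binom{n+1}{s}$.

{\rm (a)} If $n\ge4s^2$, then $S$ is similar to a subset of an integral lattice. For fixed $s$ and $n\to\infty$, its squared distances are proportional to integers of size $O\big((n\log n)^{(s-1)/2}\big)$.

{\rm (b)} All but at most $14s/\ln(28n/s)$ of the $\delta_i$ are pairwise commensurable.
\end{theorem}

\begin{proof} (a) We have
$$
\frac{\binom{n+1}{s}}{\binom{n+s-1}{s-2}}=\frac{(n+1)n}{s(s-1)}\prod_{i=1}^{s-2}\frac{n-i}{n+s-i}\ge\frac{(n+1)n}{s^2}\left(1-\frac{s^2}{n}\right)\ge3(n+1).
$$
By Theorem 6(a), we can scale $S$ so that all $\delta_i$ are even integers. Fix $y\in S$. The vectors $x-y$, $x\in S$, have integer inner products, so they generate an integral lattice. For fixed $s$ the ratio above has order $n^2$, while $R_1=O(n\log n)$. So Theorem 6(b) applies for large $n$.

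(b) Let $\eta=\ln28/\ln(28n/s)$. We show that at least $(1-4\eta)s$ of the $\delta_i$ are pairwise commensurable. This suffices, as $4\ln 28<14$. We may assume $\eta\le1/4$, that is, $n\ge28^3s$. By (a), we may also assume $s\ge4$.

Put $K=\lceil(1-\eta)s\rceil-1$. Then $s/2\le K<(1-\eta)s$, and
$$
\binom{2n+2+K}{K}\le\left(\frac{e(2n+2+K)}{K}\right)^K<\left(\frac{28n}{s}\right)^{(1-\eta)s}=\left(\frac ns\right)^s\le|S| .
$$
Apply Theorem 1(b) to $T_\sigma$. For every $\sigma$ we get at least $(1-\eta)s$ indices $i$ with the same value of $\sigma\delta_i/\delta_i$. So $\sigma$ fixes $\delta_i/\delta_j$ for at least $(1-\eta)^2s^2$ ordered pairs $(i,j)$.

Let $F={\bf Q}(\delta_1,\ldots,\delta_s)$, and let $F_0$ be the number field of its algebraic elements. Choose an embedding of $F_0$ in ${\bf C}$ uniformly at random. Extend it to an automorphism $\sigma$ that sends a transcendence basis of $F$ to numbers algebraically independent over $F$. Then $\sigma$ moves every transcendental element of $F$, and it fixes a given irrational element of $F_0$ with probability at most $1/2$.

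Let $P$ be the proportion of ordered pairs $(i,j)$ for which $\delta_i/\delta_j$ is rational. Averaging over $\sigma$, we get $(1-\eta)^2\le P+(1-P)/2$, so $P\ge1-4\eta$. The largest class of commensurable $\delta_i$ has at least $Ps$ elements.
\end{proof}

For fixed $s$, commensurability already appears in much smaller sets.

\begin{theorem} Fix $s$, an integer $K\ge s/2$, and $\varepsilon>0$. There is a constant $C$ with the following property. If $S$ is an $s$-distance set in ${\bf R}^n$ and $|S|\ge Cn^K$, then $K+1$ of its squared distances are proportional to positive integers not exceeding $Cn^{(s-1)/2+\varepsilon}$.
\end{theorem}

\begin{proof} Take $m=n+2$, $\Lambda=2n^{\varepsilon/s}$ and $R=C_1n$. If the integer $C_1$ is large in terms of $s$ and $\varepsilon$, then (3) holds for all $n$. Theorem 4 gives $W\supset U_1$ with $r(W)<R$. The lattice $L$ has rank at most $s-1$. By Cramer's rule and Hadamard's inequality, $W$ is spanned by integer vectors whose entries have absolute value at most
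$$
\big(\Lambda D^3\sqrt R\,\big)^{s-1}=O\big(n^{(s-1)/2+\varepsilon}\big).
$$
If $C\ge C_1^K$, then $|S|>r(W)^K$, so Theorem 1(b) applies to $W$ and gives a set $I$. Since $\delta\in W$, one of the spanning vectors $w$ has $(w_i-w_0)_{i\in I}\ne0$. This integer vector is proportional to $(\delta_i)_{i\in I}$.
\end{proof}

Denote by $g_t(n,s)$ the largest size of a set in ${\bf R}^n$ that has at most $s$ distances and no $t+1$ pairwise commensurable squared distances.

\begin{theorem} Let $s$ be even and $1\le t\le s$. Then, as $n\to\infty$,
$$
g_t(n,s)=\Theta\big(n^{\max\{t,\;s/2\}}\big).
$$
The same holds for spherical sets.
\end{theorem}

\begin{proof} The upper bound is Theorem 8 with $K=\max\{t,s/2\}$. The spherical set $J_{n,t}$ gives the lower bound $\binom{n+1}{t}$.

Now let $v$ be the largest integer with $\binom{v+1}{2}\le n$, and let $\theta>0$ be irrational. Index $\binom{v+1}{2}$ of the coordinates by the elements and the pairs of $\{1,\ldots,v\}$. To each $s$-element subset assign the vector that equals $1$ at its elements, $\sqrt\theta$ at its pairs, and $0$ elsewhere. These $\binom vs=\Theta(n^{s/2})$ vectors lie on a sphere. If two subsets have $i$ common elements, then the squared distance is
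$$
(s-i)\big(2+\theta(s+i-1)\big),\qquad 0\le i\le s-1 .
$$
No two of these $s$ numbers are commensurable.
\end{proof}

\begin{remark} Section 3 uses only the fact that the off-diagonal entries of $M(c)$ are divided into $s$ classes. It does not use symmetry or positivity. So Theorem 5 holds for every square matrix of rank at most $n$ with zero diagonal and $s$ nonzero off-diagonal values $\delta_i$. In particular, for complex matrices whose size is at least $R_1$, the primitive relation found by Bukh \cite{Buk} can be chosen with coefficients $O(\sqrt{n\log 2n})$ when $s$ is fixed.
\end{remark}

\begin{remark} These results describe the distances of maximal sets, but they do not determine the maximal size. In particular, they do not decide whether $J_{n,s}$ is maximal for fixed $s\ge4$ and all large $n$, and they do not settle the existence of tight spherical designs. We also do not know the least possible exponent in Theorem 7(a) for $s\ge3$, or the order of $g_t(n,s)$ for odd $s$ and small $t$.
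\end{remark}

\end{document}
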